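\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Indecomposable modules and rationality of VOAs]{Indecomposable modules,
higher level Zhu algebras, and the rationality of vertex operator algebras}
\author{Claude}
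\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the basic finiteness conditions on a vertex operator algebra $V$
can be read off from the number of its modules. If $V$ is not $C_2$-cofinite,
then for all but countably many $h\in\C$ it has a simple weak module with
weights in $h+\Z$. If $V$ is simple, self-contragredient, nonnegatively graded,
$C_2$-cofinite and irrational, then for infinitely many $\ell$ it has
uncountably many indecomposable modules of length $\ell$. Consequently a
simple, self-contragredient, nonnegatively graded vertex operator algebra is
rational and $C_2$-cofinite if and only if it has only countably many
indecomposable weak modules. No finite generation is assumed. We also prove
that a single higher level Zhu algebra classifies all indecomposable
$\N$-gradable modules of a nontrivial simple $V$ whose conformal vector is
algebraic in $A_0(V)$. For $n$ above an explicit bound, the functor $L_n$ of
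Dong, Li and Mason matches these modules with the indecomposable
$A_n(V)$-modules that do not factor through $A_{n-1}(V)$. The triplet and
Virasoro vertex operator algebras serve as examples.
\end{abstract}

\maketitle

\section{Introduction}

How many indecomposable modules does a vertex operator algebra $V$ have, and
where can they be found? For simple $\N$-gradable modules the answer is given by
Zhu's algebra $A_0(V)$ \cite{Z}. Dong, Li and Mason \cite{DLM2} placed $A_0(V)$
at the bottom of a tower of algebras $A_n(V)$, $n\in\N$, and defined functors
$L_n$ from $A_n(V)$-modules to $V$-modules. Barron, Vander Werf and Yang
\cite{BVY} proposed this tower as a tool for the indecomposable modules of
irrational vertex operator algebras, above all the $C_2$-cofinite ones of
logarithmic conformal field theory. They showed that $L_n$ preserves
indecomposability and asked which indecomposable $V$-modules it produces.

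If $V$ is nonnegatively graded, rational and $C_2$-cofinite, then every weak
module is a direct sum of copies of finitely many simple ones \cite{ABD},
\cite{Mi}. The known converses start from structural hypotheses. Li \cite{Li}
proved that a vertex operator algebra which is regular in the sense of
\cite{DLM1} is $C_2$-cofinite. Miyamoto \cite{Mi} proved that it is enough for
$L(0)$ to be locally finite on every weak module. Recently, $C_2$-cofiniteness
of a simple $V$ has been deduced from $\dim A_0(V)<\infty$ when $V$ is finitely
strongly generated of CFT type \cite{DGRZ}, and when $V$ is unitary
\cite{DRXZ}. On the irrational side, the triplet algebras have continuous
families of indecomposable modules (cf.\ \cite{NT}). Gannon and Rayhaun
\cite[Section 2]{GR} remark that logarithmic vertex operator algebras often have
uncountably many indecomposable modules.

In this paper we prove that this always happens, and that counting modules
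detects both $C_2$-cofiniteness and rationality. Our main result, Theorem
\ref{mainthm}, says that a simple, self-contragredient, nonnegatively graded
vertex operator algebra $V$ is of exactly one of three types.
\begin{enumerate}
\item[(I)] $V$ is rational and $C_2$-cofinite. It has finitely many
indecomposable weak modules.
\item[(II)] $V$ is irrational and $C_2$-cofinite. It has finitely many simple
weak modules, but for infinitely many $\ell$ it has uncountably many
indecomposable modules of length $\ell$.
\item[(III)] $V$ is not $C_2$-cofinite. It has uncountably many simple weak
modules.
\end{enumerate}
In particular, although nonsemisimple associative algebras of finite
representation type are plentiful, they have no counterpart among these vertex
operator algebras. The assertion in (III) holds for every vertex operator
algebra (Theorem \ref{weak-thm}). It may be compared with the dichotomy of Longo
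and Xu \cite{LX} for conformal nets.

We then locate these modules in the tower of Zhu algebras. Suppose that $V$ is
simple and that its conformal vector is nonzero and algebraic in $A_0(V)$, as
happens in type (II). Let $N$ be the largest integer that is a difference of two
roots of its minimal polynomial. Theorem \ref{zhu-thm} states that for each
$n\geq N+2$, the functor $L_n$ is a bijection from the indecomposable
$A_n(V)$-modules that do not factor through $A_{n-1}(V)$ onto \emph{all}
indecomposable $\N$-gradable $V$-modules. This answers the question of
\cite{BVY} for such $V$ and $n$. For $C_2$-cofinite $V$, other descriptions of
the module category by finite-dimensional algebras appear in \cite{Mi},
\cite{MNT} and \cite{H}, and Theorem \ref{zhu-thm} is close to them in spirit.
It does not require $A_0(V)$ to be finite dimensional.

Our arguments are short, and they draw on earlier ideas. For type (III) we start
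from the functionals on $V/C_2(V)$ used by Li \cite{Li} and Miyamoto \cite{Mi},
and we extract simple modules from them by the countability argument of Amitsur
\cite{A}. For type (II) we prove a theorem on finite tensor categories, Theorem
\ref{tensor-thm}. Its proof adapts the method of subadditive functions
\cite{HPR}, \cite{W} and the device of tensoring with the almost split sequence
of the unit object \cite{AC}. Like the theorem on degenerate Cartan matrices in
\cite{Lo} and \cite{EO}, it exploits the vanishing of the dimensions of
projective objects. The application to type (II) depends on two deep results,
McRae's rigidity theorem \cite{Mc2} and the second Brauer--Thrall theorem.

We do not settle Zhu's conjecture that rationality alone implies
$C_2$-cofiniteness. Theorem \ref{mainthm} counts weak modules, and we can
replace these by $\N$-gradable modules only under an additional hypothesis such
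as finite strong generation; see Corollary \ref{gradable-cor} and Remark
\ref{zhu-remark}.

The paper has three further sections. Section 2 fixes notation, states the
results we quote, and proves two counting lemmas. Section 3 contains the
theorems and their proofs. Section 4 gives examples, several of which show that
hypotheses cannot be dropped.

\section{Modules, the level $n$ Zhu algebras $A_n(V)$, and finite tensor
categories}

Let $V=(V,Y,\mathbf 1,\omega)$ be a vertex operator algebra over $\C$, as in
\cite{LL}. Thus $V=\coprod_{k\in\Z}V_k$, where each $V_k$ is finite dimensional
and $V_k=0$ for $k\ll0$. In particular $V$ has countable dimension. We call $V$
\emph{nonnegatively graded} if $V_k=0$ for $k<0$, and \emph{of CFT type} if also
$V_0=\C\mathbf 1$. It is \emph{self-contragredient} if it is isomorphic to its
contragredient module $V'$. It is \emph{$C_2$-cofinite} if
$C_2(V)=\mathrm{span}\{u_{-2}v\mid u,v\in V\}$ has finite codimension. Modules
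are always counted up to isomorphism, and finite sets are countable.

For homogeneous $v\in V$ and $i\in\Z$, put $o_i(v)=v_{\wt v-1-i}$ and
$o(v)=o_0(v)$, and extend linearly.

\begin{defn}
A weak $V$-module $W$ is \emph{$\N$-gradable} if it has a grading
$W=\coprod_{k\in\N}W(k)$ with $o_i(v)W(k)\subset W(k+i)$. The algebra $V$ is
\emph{rational} if every $\N$-gradable module is completely reducible. For a
weak module $W$ we write $W_\lambda$ for the generalized $\lambda$-eigenspace of
$L(0)$, and we call $\lambda$ a \emph{weight} of $W$ if $W_\lambda\neq0$.
\end{defn}

We have $o_i(v)W_\lambda\subset W_{\lambda+i}$. By \cite[Proposition
4.5.6]{LL}, the submodule generated by a subspace $S$ of a weak module is
\begin{equation}\label{span}
\langle S\rangle=\mathrm{span}\{o_i(v)s\mid v\in V,\ i\in\Z,\ s\in S\}.
\end{equation}

We refer to \cite{DLM2} and \cite[Section 2]{BVY} for the construction of the
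algebras $A_n(V)=V/O_n(V)$, the surjections $A_n(V)\to A_{n-1}(V)$, and the
functors $L_n$. We write $[v]$ for the class of $v$. Only the following
properties, from \cite{Z}, \cite{DLM2} and \cite{BVY}, are needed.
\begin{enumerate}
\item[(Z1)] For a weak module $W$, the space
\[
\Omega_n(W)=\{w\in W\mid o_i(v)w=0\text{ for all }v\in V,\ i<-n\}
\]
is an $A_n(V)$-module on which $[v]$ acts as $o(v)$. In particular $[\omega]$
acts as $L(0)$.
\item[(Z2)] Let $U$ be a nonzero $A_n(V)$-module which, if $n>0$, does not
factor through $A_{n-1}(V)$. Then $L_n(U)$ is an $\N$-graded module generated by
$L_n(U)(n)\cong U$, and $L_n(U)(0)\neq0$.
\item[(Z3)] The functor $L_0$ gives a bijection from simple $A_0(V)$-modules to
simple $\N$-gradable $V$-modules. If $V$ is rational, then every $A_n(V)$ is
finite dimensional and semisimple.
\end{enumerate}

Let $\cC_V$ be the category of finitely generated weak $V$-modules.

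\begin{thm}[\cite{Mi}, \cite{H}; see also {\cite[Section 2]{Mc1}}]\label{C2-thm}
Let $V$ be nonnegatively graded and $C_2$-cofinite. Then every weak $V$-module
is $\N$-gradable, there are finitely many simple weak modules, and their weights
are rational numbers. The objects of $\cC_V$ have finite length and are direct
sums of finite-dimensional generalized eigenspaces of $L(0)$. The category
$\cC_V$ is equivalent to the category of finite-dimensional modules over a
finite-dimensional algebra.
\end{thm}

Our reference for finite tensor categories is \cite{EGNO}. We denote the unit
object by $I$. A finite tensor category is \emph{unimodular} if the socle of the
projective cover of $I$ is isomorphic to $I$.

\begin{thm}[{\cite[Theorem 1.3]{Mc2}}]\label{McRae-thm}
If $V$ is simple, self-contragredient, nonnegatively graded and
$C_2$-cofinite, then $\cC_V$ is a modular tensor category, not necessarily
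semisimple, with unit object $V$.
\end{thm}

Here modular means finite, ribbon and factorizable. Such a category is pivotal,
and it is unimodular by \cite[Proposition 4.5]{ENO}.

Let $\cC$ be a pivotal finite tensor category over $\C$ that is not semisimple,
and write $\qdim X\in\C$ for the categorical dimension of $X$. The following
facts are standard; see \cite[Sections 4.2, 4.7 and 6.1]{EGNO} and
\cite[Chapter IV]{ARS}.
\begin{enumerate}
\item[(T1)] The tensor product is exact. Projective and injective objects
coincide, the tensor product of a projective object with any object is
projective, and $I$ is not projective.
\item[(T2)] The function $\qdim$ is additive on short exact sequences and
multiplicative on tensor products. If $\qdim X\neq0$, then $I$ is a direct
summand of $X\otimes X^*$. Hence, by (T1), $\qdim$ vanishes on projective
objects.
\item[(T3)] Let $\sigma X$ be the kernel of a projective cover of $X$, and let
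$\sigma^{-1}X$ be the cokernel of an injective hull. These operations are
mutually inverse permutations of the nonprojective indecomposable objects of
each block, and $\Ext^1(\sigma X,\sigma Y)\cong\Ext^1(X,Y)$. By (T2),
$\qdim\sigma^{\pm1}X=-\qdim X$.
\end{enumerate}

We end with two counting lemmas, both of which rest on the uncountability of
$\C$. The first is a well-known form of the second Brauer--Thrall theorem.

\begin{lemma}\label{BT-lemma}
If a finite-dimensional $\C$-algebra $B$ has infinitely many finite-dimensional
indecomposable modules, then for infinitely many $\ell$ it has uncountably many
indecomposable modules of length $\ell$.
\end{lemma}

\begin{proof}
We may assume that $B$ is basic, so that length equals dimension. The second
Brauer--Thrall theorem (\cite{Ba}, \cite{Bo}, with the inductive step in
\cite{S}) states that for infinitely many $\ell$ there are infinitely many
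indecomposable modules of dimension $\ell$. Fix such an $\ell$. In the variety
of $B$-module structures on $\C^\ell$, the decomposable structures form a finite
union of images of morphisms. So the indecomposable ones form a constructible
set $Z$, and its $GL_\ell(\C)$-orbits are the isomorphism classes.

It remains to see that a constructible set $Z$ which is a countable union of
orbits is a finite union of orbits. An irreducible complex variety is not a
countable union of proper closed subsets. Hence each irreducible component of
the closure of $Z$ contains a dense orbit of $Z$, which is open in that
component. Removing these finitely many orbits lowers the dimension, and we
conclude by induction.
\end{proof}

The second lemma is Amitsur's argument \cite{A}.

\begin{lemma}\label{Amitsur-lemma}
Let $z$ be a linear operator on a complex vector space $M$ of countable
dimension. Suppose that $f\in M$ satisfies $Q(z)f\neq0$ for every nonzero
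polynomial $Q$. Then $f\notin(z-h)M$ for all but countably many $h\in\C$.
\end{lemma}

\begin{proof}
Suppose that $f=(z-h)m_h$ for uncountably many $h$. Then there is a relation
$\sum_{i=1}^rc_im_{h_i}=0$ with $r\geq1$, distinct $h_i$ and nonzero $c_i$.
Applying $\prod_j(z-h_j)$ gives $Q(z)f=0$, where
$Q(x)=\sum_ic_i\prod_{j\neq i}(x-h_j)$. Since $Q(h_1)\neq0$, this is a
contradiction.
\end{proof}

\section{Main results}

Our first theorem has no hypothesis on $V$ other than the failure of
$C_2$-cofiniteness.

\begin{thm}\label{weak-thm}
Let $V$ be a vertex operator algebra that is not $C_2$-cofinite. For all but
countably many $h\in\C$, there is a simple weak $V$-module on which $L(0)$ is
diagonalizable, has $h$ as an eigenvalue, and has all its eigenvalues in
$h+\Z$. In particular $V$ has uncountably many simple weak modules.
\end{thm}

\begin{proof}
The subspace $C_2(V)$ is graded and each $V_k$ is finite dimensional, so the set
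$K=\{k\in\Z\mid V_k\not\subset C_2(V)\}$ is infinite. For each $k\in K$, choose
a nonzero $f_k\in V_k^*\subset V'$ that vanishes on $C_2(V)$. By the definition
of the contragredient module \cite{FHL}, for homogeneous $v\in V$ and any
$u\in V$ we have
\[
\langle v_mf_k,u\rangle=(-1)^{\wt v}\sum_{j\geq0}\frac1{j!}
\big\langle f_k,(L(1)^jv)_{2\wt v-m-j-2}\,u\big\rangle .
\]
Since $a_{-i}u\in C_2(V)$ for all $a\in V$ and $i\geq2$, it follows that
\begin{equation}\label{uniform}
v_mf_k=0\qquad\text{for all }m\geq2\wt v\text{ and all }k\in K.
\end{equation}
What matters is that this bound does not depend on $k$.

Let the modes of $V$ act componentwise on the direct product
$\prod_{k\in K}V'$ of copies of $V'$. Let $D$ be the subspace of those $g$ such
that, for each $v\in V$, we have $v_mg=0$ for $m\gg0$. In the commutator formula
\[
v_mu_jg=u_jv_mg+\sum_{i\geq0}\binom mi(v_iu)_{m+j-i}\,g,
\]
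only finitely many $v_iu$ are nonzero. Hence $D$ is stable under all modes. On a
vector of $D$, each coefficient of the Jacobi identity is an identity between
finite sums, and it holds because it holds in every factor. So $D$ is a weak
$V$-module. By (\ref{uniform}) it contains $f=(f_k)_{k\in K}$. Put
$M=\langle f\rangle$, a weak module of countable dimension.

Let $z$ be the operator on the product that multiplies the $k$th factor by $k$.
It commutes with all modes, and $zf=L(0)f\in M$. Therefore $z$ restricts to a
$V$-module endomorphism of $M$. For a nonzero polynomial $Q$ we have
\[
Q(z)f=(Q(k)f_k)_{k\in K}\neq0,
\]
because $K$ is infinite. By Lemma \ref{Amitsur-lemma}, for all but countably
many $h$ the image $\bar f$ of $f$ in the weak module $M/(z-h)M$ is nonzero.

Fix such an $h$. By Zorn's lemma, $M/(z-h)M$ has a submodule that is maximal
among those not containing $\bar f$. Since $\bar f$ is a generator, the quotient
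by this submodule is simple. The quotient is generated by the image of $\bar f$,
which is an eigenvector of $L(0)$ with eigenvalue $h$. By (\ref{span}), $L(0)$
is diagonalizable on it with eigenvalues in $h+\Z$. Finally, values of $h$ in
different classes modulo $\Z$ give nonisomorphic modules.
\end{proof}

\begin{cor}\label{C2-cor}
For a nonnegatively graded vertex operator algebra $V$, the following are
equivalent.
\begin{enumerate}
\item[(i)] $V$ is $C_2$-cofinite.
\item[(ii)] $V$ has finitely many simple weak modules.
\item[(iii)] $V$ has countably many simple weak modules.
\item[(iv)] Every eigenvalue of $L(0)$ on a simple weak module is rational.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{C2-thm}, (i) implies the other conditions. By Theorem
\ref{weak-thm}, each of them fails if (i) fails.
\end{proof}

Thus the finiteness of the set of simple modules and the rationality of their
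weights each characterize $C_2$-cofiniteness. To distinguish rational from
irrational algebras among the $C_2$-cofinite ones, we need a result on tensor
categories.

\begin{thm}\label{tensor-thm}
Let $\cC$ be a unimodular pivotal finite tensor category over $\C$ that is not
semisimple. Let $\cB$ be a block of $\cC$ containing an object of nonzero
categorical dimension, for instance the block of $I$. Then $\cB$ contains
infinitely many indecomposable objects of nonzero categorical dimension.
\end{thm}

\begin{proof}
Let $P$ be the projective cover of $I$. It is not simple, and its top and socle
are both isomorphic to $I$. Put
\[
R=\rad P,\qquad R'=P/\soc P,\qquad H=\rad P/\soc P .
\]
Since $\qdim P=0$ and $\qdim I=1$, we have
\begin{equation}\label{dimH}
\qdim H=-2 .
\end{equation}
The inclusions $R\to P$, $H\to R'$ and the projections $R\to H$, $P\to R'$ give,
after one change of sign, an exact sequence
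\begin{equation}\label{AR}
0\longrightarrow R\longrightarrow H\oplus P\longrightarrow R'\longrightarrow0 .
\end{equation}
It does not split. Otherwise, by the Krull--Schmidt theorem, $P$ would be a
direct summand of $R$ or of $R'$, both of which have smaller length than $P$.

Let $\cS$ be a set of representatives for the indecomposable objects of $\cB$
with nonzero dimension. It is nonempty, and its members are not projective.
Suppose that $\cS$ is finite, and put
\[
T=\bigoplus_{M\in\cS}M,\qquad\beta(X)=\dim_\C\Ext^1(T,X).
\]
The function $\beta$ is additive on direct sums and vanishes on projective
objects. By (T3), $\sigma$ permutes $\cS$. So $\sigma T\cong T$, and
$\beta(\sigma^{\pm1}M)=\beta(M)$ for $M\in\cS$.

Fix $M\in\cS$ and tensor (\ref{AR}) with $M$:
\begin{equation}\label{ARM}
0\longrightarrow R\otimes M\longrightarrow(H\otimes M)\oplus(P\otimes M)
\longrightarrow R'\otimes M\longrightarrow0 .
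\end{equation}
This sequence does not split either. Indeed $I$ is a direct summand of
$M\otimes M^*$, so (\ref{AR}) is a direct summand of the tensor product of
(\ref{ARM}) with $M^*$.

The object $P\otimes M$ is projective and injective. Moreover $R\otimes M$ is
the kernel of an epimorphism $P\otimes M\to M$, and $R'\otimes M$ is the
cokernel of a monomorphism $M\to P\otimes M$. Hence
\begin{equation}\label{ends}
R\otimes M\cong\sigma M\oplus Q,\qquad R'\otimes M\cong\sigma^{-1}M\oplus Q',
\end{equation}
with $Q$ and $Q'$ projective. In any block other than $\cB$, the components of
both end terms of (\ref{ARM}) are therefore projective, and so is the component
of the middle term. Thus every indecomposable summand of $H\otimes M$ with
nonzero dimension is isomorphic to a member of $\cS$.

Now consider the exact sequence
\begin{multline*}
\Hom(T,R'\otimes M)\xrightarrow{\ \partial\ }\Ext^1(T,R\otimes M)\\
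\longrightarrow\Ext^1(T,H\otimes M)\longrightarrow\Ext^1(T,R'\otimes M).
\end{multline*}
By (\ref{ends}), its second and fourth terms both have dimension $\beta(M)$. We
claim that $\partial\neq0$. The class of (\ref{ARM}) is nonzero, and it stays
nonzero on restriction to the summand $\sigma^{-1}M$ of $R'\otimes M$, because
$Q'$ is projective. It stays nonzero after a further pullback along the split
epimorphism $T\to\sigma^{-1}M$. The resulting class is the image under
$\partial$ of the composite $T\to\sigma^{-1}M\to R'\otimes M$. This proves the
claim, and we obtain
\begin{equation}\label{strict}
\beta(M)\geq1,\qquad\beta(H\otimes M)\leq2\beta(M)-1\qquad
\text{for all }M\in\cS .
\end{equation}

Choose $M\in\cS$ for which $|\qdim M|/\beta(M)$ takes its largest value $\mu$.
Then $\mu>0$. Every indecomposable summand $X$ of $H\otimes M$ satisfies
$|\qdim X|\leq\mu\beta(X)$, since either $\qdim X=0$ or $X$ is isomorphic to a
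member of $\cS$. Summing over these summands and using (\ref{dimH}) and
(\ref{strict}), we find
\[
2\mu\beta(M)=|\qdim(H\otimes M)|\leq\mu\,\beta(H\otimes M)
\leq\mu\,(2\beta(M)-1),
\]
a contradiction.
\end{proof}

\begin{rema}
Theorem \ref{tensor-thm} does not assume finite generation of cohomology.
Unimodularity is needed: Sweedler's four-dimensional Hopf algebra is pivotal and
has only four indecomposable modules. Characteristic zero is needed too, as the
group algebra of $\Z/p\Z$ in characteristic $p$ shows. It enters the proof
through the absolute value in the last step.
\end{rema}

We can now prove the main theorem.

\begin{thm}\label{mainthm}
Let $V$ be a simple, self-contragredient, nonnegatively graded vertex operator
algebra. Exactly one of the following holds.
\begin{enumerate}
\item[(I)] $V$ is rational and $C_2$-cofinite. It has finitely many
indecomposable weak modules, and they are all simple.
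\item[(II)] $V$ is irrational and $C_2$-cofinite. It has finitely many simple
weak modules. The block of $V$ in $\cC_V$ contains infinitely many
indecomposable modules of nonzero categorical dimension, and for infinitely many
$\ell$ it contains uncountably many indecomposable modules of length $\ell$.
\item[(III)] $V$ is not $C_2$-cofinite. It has uncountably many simple weak
modules.
\end{enumerate}
In particular, $V$ is rational and $C_2$-cofinite if and only if it has only
countably many indecomposable weak modules.
\end{thm}

\begin{proof}
If $V$ is not $C_2$-cofinite, then (III) holds by Theorem \ref{weak-thm}.
Suppose that $V$ is $C_2$-cofinite. By Theorem \ref{C2-thm}, there are finitely
many simple weak modules and all weak modules are $\N$-gradable. So (I) holds if
$V$ is rational.

Suppose that $V$ is irrational. Every weak module is the sum of its finitely
generated submodules. If $\cC_V$ were semisimple, every weak module would thus
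be a direct sum of simple objects of $\cC_V$, and $V$ would be rational. So
$\cC_V$ is not semisimple. By Theorem \ref{McRae-thm} it is a unimodular pivotal
finite tensor category, and Theorem \ref{tensor-thm} applies to the block of
$V$. This block is the category of finite-dimensional modules over a
finite-dimensional algebra, so Lemma \ref{BT-lemma} gives the remaining
assertion of (II).
\end{proof}

Recall that a vertex operator algebra of CFT type is \emph{finitely strongly
generated} if and only if the commutative algebra $V/C_2(V)$ is finitely
generated. In that case it suffices to count $\N$-gradable modules. We use
\cite[Theorem 1]{DGRZ}, which states that a simple, finitely strongly generated
$V$ of CFT type is $C_2$-cofinite if $\dim A_0(V)<\infty$.

\begin{cor}\label{gradable-cor}
Let $V$ be simple, self-contragredient, finitely strongly generated and of CFT
type. Then $V$ is rational if and only if it has only countably many
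indecomposable $\N$-gradable modules.
\end{cor}

\begin{proof}
If $V$ is rational, its indecomposable $\N$-gradable modules are simple, and
they are finite in number by (Z3). Conversely, suppose that there are countably
many. By (Z3), the algebra $A=A_0(V)$ has countably many simple modules.

We claim that every $a\in A$ is algebraic over $\C$. If not, apply Lemma
\ref{Amitsur-lemma} with $M=A$, $f=1$ and $z$ equal to right multiplication by
$a$. For all but countably many $h$, the left module $A/A(a-h)$ is nonzero. It
then has a simple quotient on which $h$ is an eigenvalue of $a$. But a simple
$A$-module has countable dimension, so $a$ has only countably many eigenvalues
on it. This forces uncountably many simple modules, and proves the claim.

Filter $A$ by conformal weight. The algebra $\gr A$ is a graded quotient of
$V/C_2(V)$ (see \cite[(1.1)]{DGRZ}), so it is commutative and generated by
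finitely many homogeneous elements of positive degree. Each of these is
nilpotent, since it lifts to an algebraic element of $A$. Hence
$\dim A<\infty$, and $V$ is $C_2$-cofinite by \cite{DGRZ}. All weak modules are
now $\N$-gradable, so $V$ is of type (I) in Theorem \ref{mainthm}.
\end{proof}

\begin{rema}\label{zhu-remark}
Without finite strong generation, we do not know whether a rational vertex
operator algebra can be of type (III). That it cannot is Zhu's conjecture.
Theorem \ref{weak-thm} reduces the conjecture to a statement about simple
modules: a rational $V$ is $C_2$-cofinite provided that every simple weak module
on which $L(0)$ is diagonalizable is $\N$-gradable. Indeed, a rational $V$ has
only finitely many simple $\N$-gradable modules.
\end{rema}

We turn to the higher level Zhu algebras. For the rest of this section we assume
that
\begin{equation}\label{hyp}
\text{$V$ is simple, $\omega\neq0$, and $[\omega]$ is algebraic in $A_0(V)$.}
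\end{equation}
The last condition holds whenever $A_0(V)$ is finite dimensional, and so
whenever $V$ is $C_2$-cofinite or rational. Let $F$ be the minimal polynomial of
$[\omega]$, let $\Lambda$ be its set of roots, and put
\[
N=\max\big(\N\cap\{h-h'\mid h,h'\in\Lambda\}\big).
\]

\begin{lemma}\label{weight-lemma}
If $W=\coprod_{k\in\N}W(k)$ is an $\N$-graded module, then
$\prod_{j=0}^kF(L(0)-j)$ annihilates $W(k)$. Hence $W$ is a direct sum of
generalized eigenspaces of $L(0)$, with weights in $\Lambda+\N$.
\end{lemma}

\begin{proof}
We use induction on $k$. Divide $W$ by the submodule generated by the spaces
$W(j)$ with $j<k$. The image of $W(k)$ lies in $\Omega_0$ of the quotient, so it
is annihilated by $F(L(0))$. By (\ref{span}), $F(L(0))W(k)$ is therefore
contained in the sum of the spaces $o_i(v)W(k-i)$ with $v\in V$ and
$1\leq i\leq k$. By induction, each of these is annihilated by
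$\prod_{j=i}^kF(L(0)-j)$.
\end{proof}

For $\lambda\in\C$, let $\cO_\lambda$ be the category of weak modules that are
direct sums of generalized eigenspaces with weights in
$(\Lambda+\N)\cap(\lambda+\Z)$. It is closed under submodules, quotients and
direct sums. A nonzero object $W$ has a lowest weight $h$, and $h\in\Lambda$
because $W_h\subset\Omega_0(W)$. Setting $W(k)=W_{h+k}$ makes $W$ an
$\N$-graded module. By Lemma \ref{weight-lemma}, every indecomposable
$\N$-gradable module lies in some $\cO_\lambda$.

\begin{lemma}\label{faithful-lemma}
Let $\lambda=h+n$ with $h\in\Lambda$ and $n\geq N+2$ an integer, and let $W$ and
$W'$ be objects of $\cO_\lambda$.
\begin{enumerate}
\item[(a)] If $W_\lambda=0$, then $W=0$.
\item[(b)] Every linear map $\phi:W_\lambda\to W'_\lambda$ that commutes with
all $o(v)$ extends uniquely to a $V$-module homomorphism $W\to W'$.
\end{enumerate}
\end{lemma}

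\begin{proof}
(a) Suppose that $W\neq0$, and let $w$ be an eigenvector of $L(0)$ whose
eigenvalue is the lowest weight $h'\in\Lambda$ of $W$. The integer
$k=\lambda-h'$ satisfies $k\geq n-N\geq2$. It suffices to show that
$L(-k)w\neq0$. If $L(-k)w=0$, then the relations
$L(1)L(-j)w=(j+1)L(1-j)w$ give $L(-2)w=L(-1)w=0$. Since $L(-1)w=0$, the map
$v\mapsto v_{-1}w$ is a $V$-module homomorphism $V\to W$ \cite[Section
4.7]{LL}. It sends $\mathbf 1$ to $w\neq0$ and $\omega$ to $L(-2)w=0$. This is
impossible, because $V$ is simple and $\omega\neq0$.

(b) Let $G\subset W\oplus W'$ be the submodule generated by the graph of $\phi$.
By (\ref{span}), $G_\lambda$ is exactly this graph. So the projection $G\to W$
is bijective in weight $\lambda$. By (a), its kernel and cokernel vanish. Hence
$G$ is the graph of a homomorphism extending $\phi$. The difference of two
extensions has an image that vanishes in weight $\lambda$, so it is zero by (a).
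\end{proof}

\begin{thm}\label{zhu-thm}
Assume {\rm(\ref{hyp})} and let $n\geq N+2$. Then $L_n$ induces a bijection from
the isomorphism classes of indecomposable $A_n(V)$-modules that do not factor
through $A_{n-1}(V)$ onto the isomorphism classes of indecomposable
$\N$-gradable $V$-modules. The inverse sends a module $W$ of lowest weight $h$
to $W_{h+n}$. Corresponding modules have isomorphic endomorphism algebras and
the same maximal size of a Jordan block of $L(0)$.
\end{thm}

\begin{proof}
Let $U$ be an indecomposable $A_n(V)$-module that does not factor through
$A_{n-1}(V)$, and put $W=L_n(U)$. By (Z2) and Lemma \ref{weight-lemma},
$U=W(n)$ is the direct sum of its generalized $L(0)$-eigenspaces. These are
$A_n(V)$-submodules, so $U$ has a single weight $\lambda$. By (\ref{span}) we
get $W(k)=W_{\lambda-n+k}$ for all $k$. Since $W(0)\neq0$, the lowest weight of
$W$ is $h=\lambda-n$, and $h\in\Lambda$. Thus $U=W_{h+n}$ is determined by $W$,
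which proves injectivity. Lemma \ref{faithful-lemma}(b) gives
$\End_V(W)\cong\End_{A_n(V)}(U)$, so $W$ is indecomposable. The nilpotent part
of $L(0)$ is a $V$-module endomorphism of $W$, and under this isomorphism it
corresponds to $[\omega]-\lambda$. So the two have the same index of nilpotence.

Conversely, let $W$ be an indecomposable $\N$-gradable module with lowest weight
$h$. Put $\lambda=h+n$ and $U=W_\lambda\subset\Omega_n(W)$. By Lemma
\ref{faithful-lemma}, $U$ is a nonzero $A_n(V)$-module with the same
endomorphism algebra as $W$, so it is indecomposable. Let $m\leq n$ be least
such that $U$ factors through $A_m(V)$, and put $W'=L_m(U)$. As above,
$W'(k)=W'_{\lambda-m+k}$. So $W'$ lies in $\cO_\lambda$, has lowest weight
$\lambda-m$, and satisfies $W'_\lambda\cong U$. By Lemma
\ref{faithful-lemma}(b), applied in both directions, $W'\cong W$. Comparing
lowest weights gives $m=n$. Hence $U$ does not factor through $A_{n-1}(V)$, and
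$W\cong L_n(U)$.
\end{proof}

Dong, Li and Mason \cite{DLM2} proved that $V$ is rational if all the $A_n(V)$
are finite dimensional and semisimple. In the following setting a much weaker
condition suffices, at a single level.

\begin{cor}\label{level-cor}
Let $V$ be simple, self-contragredient, nonnegatively graded and
$C_2$-cofinite, with $\omega\neq0$, and fix $n\geq N+2$. Then $V$ is rational
if and only if $A_n(V)$ has only countably many finite-dimensional
indecomposable modules.
\end{cor}

\begin{proof}
If $V$ is rational, use (Z3). Otherwise $\cC_V$ has uncountably many
indecomposable objects by Theorem \ref{mainthm}. Their generalized eigenspaces
are finite dimensional, so Theorem \ref{zhu-thm} turns them into pairwise
nonisomorphic finite-dimensional indecomposable $A_n(V)$-modules.
\end{proof}

\section{Examples: triplet, Virasoro, moonshine and nonsimple vertex operator
algebras}

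\subsection{The triplet vertex operator algebras, and a level that sees all of
their modules}

For $p\geq2$, the triplet algebra $\mathcal W(p)$ is simple,
self-contragredient, of CFT type, $C_2$-cofinite and irrational. Its simple
modules have lowest weights
\[
h_{r,s}=\frac{(rp-s)^2-(p-1)^2}{4p},\qquad r=1,2,\quad1\leq s\leq p;
\]
see \cite{AM}. It is of type (II), in agreement with the description of its
module category in \cite{NT}. Since $A_0(\mathcal W(p))$ is finite dimensional,
$\Lambda$ is the set of these weights. The largest difference of two of them is
$(2p-1)^2/4p<p$, and $h_{2,1}-h_{1,p-1}=p-1$. Hence $N=p-1$. By Theorem
\ref{zhu-thm}, every indecomposable weak $\mathcal W(p)$-module is
$L_{p+1}(U)$ for a unique indecomposable $A_{p+1}(\mathcal W(p))$-module $U$
that does not factor through $A_p(\mathcal W(p))$.

\subsection{The Virasoro vertex operator algebra: no single level suffices}

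Let $V$ be the universal Virasoro vertex operator algebra at a central charge
$c$ for which it is simple. It is of type (III). Here $A_0(V)$ is a polynomial
algebra in $[\omega]$, so the last condition in (\ref{hyp}) fails. The
conclusion of Theorem \ref{zhu-thm} fails as well, for every $n$. Indeed, for a
suitable $h$ the Verma module $M(c,h)$ has a singular vector of degree $n+1$
\cite{BS}. This module is indecomposable. It is not of the form $L_n(U)$ with
$U$ as in (Z2), since the singular vectors of such a module lie in degrees at
most $n$ \cite[Section 3]{BVY}.

\subsection{The moonshine module: the bound $N+2$ cannot be lowered}

The moonshine module $V^\natural$ is rational and is its own unique simple
module \cite{DLM1}, so $\Lambda=\{0\}$ and $N=0$. Since $V^\natural_1=0$, it is
not $L_1(U)$ for any $U$ as in (Z2). Thus Theorem \ref{zhu-thm} can fail for
$n=N+1$.

\subsection{A nonsimple irrational algebra with finitely many indecomposable
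modules}

Let $V^0$ be any algebra of type (I), with simple modules $M^1,\dots,M^r$, and
put $V=V^0\otimes\C[\epsilon]/(\epsilon^2)$. Then $V$ is self-contragredient,
nonnegatively graded and $C_2$-cofinite. A weak $V$-module is the same as a weak
$V^0$-module with an endomorphism of square zero. So the indecomposable weak
$V$-modules are the $M^i$ and the $M^i\otimes\C[\epsilon]/(\epsilon^2)$. Thus
$V$ is irrational but has only $2r$ indecomposable weak modules, and simplicity
cannot be omitted from Theorem \ref{mainthm}.

\begin{thebibliography}{DGRZ}

\bibitem[ABD]{ABD} T. Abe, G. Buhl and C. Dong, Rationality, regularity, and
$C_2$-cofiniteness, \emph{Trans. Amer. Math. Soc.} 356 (2004), 3391--3402.

\bibitem[AM]{AM} D. Adamovi\'c and A. Milas, On the triplet vertex algebra
$\mathcal W(p)$, \emph{Adv. Math.} 217 (2008), 2664--2699.

\bibitem[A]{A} S. A. Amitsur, Algebras over infinite fields, \emph{Proc. Amer.
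Math. Soc.} 7 (1956), 35--48.

\bibitem[AC]{AC} M. Auslander and J. F. Carlson, Almost-split sequences and
group rings, \emph{J. Algebra} 103 (1986), 122--140.

\bibitem[ARS]{ARS} M. Auslander, I. Reiten and S. O. Smal\o,
\emph{Representation Theory of Artin Algebras}, Cambridge Univ. Press, 1995.

\bibitem[BVY]{BVY} K. Barron, N. Vander Werf and J. Yang, Higher level Zhu
algebras and modules for vertex operator algebras, \emph{J. Pure Appl. Algebra}
223 (2019), 3295--3317.

\bibitem[Ba]{Ba} R. Bautista, On algebras of strongly unbounded representation
type, \emph{Comment. Math. Helv.} 60 (1985), 392--399.

\bibitem[BS]{BS} L. Benoit and Y. Saint-Aubin, Degenerate conformal field
theories and explicit expressions for some null vectors, \emph{Phys. Lett. B}
215 (1988), 517--522.

\bibitem[Bo]{Bo} K. Bongartz, Indecomposables are standard, \emph{Comment. Math.
Helv.} 60 (1985), 400--410.

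\bibitem[DGRZ]{DGRZ} C. Dong, X. Gao, L. Ren and Y. Zhu, Zhu's algebra and
$C_2$-cofiniteness of vertex operator algebras, arXiv:2612.50767.

\bibitem[DLM1]{DLM1} C. Dong, H. Li and G. Mason, Regularity of rational vertex
operator algebras, \emph{Adv. Math.} 132 (1997), 148--166.

\bibitem[DLM2]{DLM2} C. Dong, H. Li and G. Mason, Vertex operator algebras and
associative algebras, \emph{J. Algebra} 206 (1998), 67--96.

\bibitem[DRXZ]{DRXZ} C. Dong, L. Ren, F. Xu and Y. Zhu, The equivalence of
rationality and $C_2$-cofiniteness for unitary vertex operator algebras,
arXiv:2612.44915.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik,
\emph{Tensor Categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, An analogue of
Radford's $S^4$ formula for finite tensor categories, \emph{Int. Math. Res.
Not.} 2004, no. 54, 2915--2933.

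\bibitem[EO]{EO} P. Etingof and V. Ostrik, Finite tensor categories,
\emph{Mosc. Math. J.} 4 (2004), 627--654.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.}
104 (1993), no. 494.

\bibitem[GR]{GR} T. Gannon and B. C. Rayhaun, Classification of rational $c=1$
vertex operator algebras and vertex operator superalgebras, arXiv:2609.00122.

\bibitem[HPR]{HPR} D. Happel, U. Preiser and C. M. Ringel, Vinberg's
characterization of Dynkin diagrams using subadditive functions with application
to $D\mathrm{Tr}$-periodic modules, in \emph{Representation Theory II}, Lecture
Notes in Math. 832, Springer, 1980, 280--294.

\bibitem[H]{H} Y.-Z. Huang, Cofiniteness conditions, projective covers and the
logarithmic tensor product theory, \emph{J. Pure Appl. Algebra} 213 (2009),
458--475.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator
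Algebras and Their Representations}, Progr. Math. 227, Birkh\"auser, 2004.

\bibitem[Li]{Li} H. Li, Some finiteness properties of regular vertex operator
algebras, \emph{J. Algebra} 212 (1999), 495--514.

\bibitem[LX]{LX} R. Longo and F. Xu, Topological sectors and a dichotomy in
conformal field theory, \emph{Comm. Math. Phys.} 251 (2004), 321--364.

\bibitem[Lo]{Lo} M. Lorenz, Representations of finite-dimensional Hopf algebras,
\emph{J. Algebra} 188 (1997), 476--505.

\bibitem[MNT]{MNT} A. Matsuo, K. Nagatomo and A. Tsuchiya, Quasi-finite algebras
graded by Hamiltonian and vertex operator algebras, in \emph{Moonshine: The
First Quarter Century and Beyond}, London Math. Soc. Lecture Note Ser. 372,
2010, 282--329.

\bibitem[Mc1]{Mc1} R. McRae, On rationality for $C_2$-cofinite vertex operator
algebras, arXiv:2108.01898.

\bibitem[Mc2]{Mc2} R. McRae, Rigidity for pivotal braided r-categories of
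moderate growth and applications to vertex operator algebras, arXiv:2611.17732.

\bibitem[Mi]{Mi} M. Miyamoto, Modular invariance of vertex operator algebras
satisfying $C_2$-cofiniteness, \emph{Duke Math. J.} 122 (2004), 51--91.

\bibitem[NT]{NT} K. Nagatomo and A. Tsuchiya, The triplet vertex operator
algebra $W(p)$ and the restricted quantum group $\overline U_q(sl_2)$ at
$q=e^{\pi i/p}$, \emph{Adv. Stud. Pure Math.} 61 (2011), 1--49.

\bibitem[S]{S} S. O. Smal\o, The inductive step of the second Brauer--Thrall
conjecture, \emph{Canad. J. Math.} 32 (1980), 342--349.

\bibitem[W]{W} P. J. Webb, The Auslander--Reiten quiver of a finite group,
\emph{Math. Z.} 179 (1982), 97--121.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator
algebras, \emph{J. Amer. Math. Soc.} 9 (1996), 237--302.

\end{thebibliography}

\end{document}
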